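\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[On graded rings of Calabi--Yau and canonical varieties]{On the graded rings of Calabi--Yau \\ and canonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PPP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
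\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that Calabi--Yau varieties and canonically polarized varieties of given dimension, embedded in weighted projective space by their graded rings, form finitely many families in each codimension and in each Gorenstein format. This extends the finiteness theorem of Johnson and Koll\'ar to arbitrary systems of equations.
\end{abstract}

\maketitle

\section{\bf Introduction}

A polarized variety $(X,A)$ is embedded in a weighted projective space by the generators of its graded ring $R(X,A)$, and explicit classification proceeds by the codimension of this embedding. Reid and Iano-Fletcher \cite{IF} listed hypersurfaces and complete intersections. Corti and Reid \cite{CR}, Qureshi and Szendr\H{o}i \cite{QS}, and Brown, Kasprzyk and Zhu \cite{BKZ} went on to Pfaffians and other \emph{Gorenstein formats}, in which the equations are pulled back from a fixed key variety such as the cone over a Grassmannian.

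Johnson and Koll\'ar \cite[Theorem~4.1]{JK} proved that quasismooth Calabi--Yau hypersurfaces of given dimension form finitely many families. J.-J.~Chen \cite{Chen} extended this to complete intersections and also studied nonzero amplitude. Watanabe \cite{W2} treated graded hypersurface rings of dimension two with given positive $a$-invariant. For other formats the lists come from computer searches through the infinitely many gradings of the key variety. As pointed out in \cite[Section~3.1]{BKZ}, such a search has no stopping condition, and one simply runs it until new examples cease to appear. This leaves the following question.

\begin{prob}\label{problem}
Fix integers $n\ge1$ and $\alpha\ge 0$, and consider polarized $n$-folds $(X,A)$ with mild singularities and $K_X\sim\alpha A$.
\begin{itemize}
\item[(1)] Are there only finitely many families in each codimension?
\item[(2)] Are there only finitely many families in each Gorenstein format, if any grading and any number of further hypersurface sections are allowed?
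\end{itemize}
\end{prob}

We answer both questions affirmatively. It is natural to allow a boundary, so we work with \emph{polarized pairs} $(X,\Delta;A)$ as defined in \ref{pairs}. The main case is a log canonical variety $X$ with $\Delta=0$ and an ample Weil divisor $A$. Let
$$a_1\le a_2\le\cdots\le a_N$$
be the degrees of a minimal system of generators of $R(X,A)$, let $r$ be the minimal number of relations among them, and let $c=N-n-1$ be the codimension. For integers $p\ge0$ and $q\ge1$, denote by $\cP(n,p,q)$ the class of $n$-dimensional polarized pairs with
$$q(K_X+\Delta)\sim pA,$$
where $(X,\Delta)$ is required to be klt if $p=0$.

\begin{thm}\label{main}
Fix $n$, $p$ and $q$.
\begin{itemize}
\item[(1)] For every $k\ge 1$ there is a constant $b_k=b_k(n,p,q)$ such that $a_k\le b_k$ for every member of $\cP(n,p,q)$ with $N\ge k$.
\item[(2)] The members of $\cP(n,p,q)$ of any given codimension form finitely many families.
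\end{itemize}
\end{thm}

No assumption is made on the shape of the equations. The variety need not be quasismooth, and the ring need not be Cohen--Macaulay. For example, the theorem applies to canonical models \cite{BCHM}, and bounds the degree of the $k$th generator of the canonical ring of a smooth $n$-fold of general type in terms of $n$ and $k$.

To pass from the first question to the second, we bound the codimension by the number of equations.

\begin{thm}\label{cod}
Let $(X,\Delta;A)$ be a polarized pair of dimension $n$ with $K_X+\Delta\sim_\bQ\alpha A$ and $\alpha\ge0$. Put $s=n+1+\lceil\alpha\rceil$. Then
$$
c^2\le 10\,s\,r\qquad\text{and}\qquad A^n\le\binom{c+s}{s}.
$$
\end{thm}

The closest earlier result is that of Chen, Chen and Chen \cite{CCC}, who proved $c\le n+1+\alpha$, and a bound for the volume, for quasismooth complete intersections. The new point in Theorem~\ref{cod} is that the number of equations must grow quadratically with the codimension. The first inequality is optimal up to the constant $10$ (see Remark~\ref{sharpcod}). The second is of the same kind as the multiplicity bounds of Huneke and Watanabe \cite{HW} and Shibata \cite{Sh}. Together the two theorems settle Problem~\ref{problem}(2) (see Corollary~\ref{format}).

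Being explicit in $n$, Theorem~\ref{cod} can also be used in all dimensions at once. We apply it to arithmetic groups acting on irreducible bounded symmetric domains, and show that the ratio $r/N$ for their algebras of automorphic forms tends to infinity (see Theorem~\ref{aut}).

The argument has two parts. Part I takes place on the affine cone $\Spec R(X,A)$. The vertex need not be log canonical, but the failure is measured by $\alpha$, and a division theorem of Skoda type still holds there. It shows that a general Artinian reduction of the ring has Loewy length at most $s+1$. So short an algebra needs many equations, which gives Theorem~\ref{cod}.

Part II deals with the degrees. A volume bound is not enough here, because log canonical models of bounded volume do not form a bounded family. We suppose instead that $a_1,\dots,a_k$ stay bounded while $a_{k+1}\to\infty$, and argue as follows.
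\begin{itemize}
\item[1.] The first $k$ generators define a birational map. By lifting sections from a general curve section, we bound the degree of its image.
\item[2.] The same lifting, applied in the long range of degrees where no generator appears, shows that the volume of $A$ converges from above to the volume of the first $k$ generators.
\item[3.] Volumes satisfy the descending chain condition (DCC), by theorems of Hacon, McKernan and Xu \cite{HMX} and Birkar \cite{Bi}. So the two volumes are eventually equal, and the first $k$ generators have no common zero on $X$. The division theorem then bounds $a_{k+1}$.
\end{itemize}
Because of the third step, the constants $b_k$ are not effective. Thus we prove that the lists sought in \cite{BKZ} are finite, but not that the published tables are complete.

Section~2 fixes notation and states the results that we quote. Section~3 contains the division theorem and the proof of Theorem~\ref{cod}. Theorem~\ref{main} is proved in Section~4 and applied to formats and singularities in Section~5. Automorphic forms are treated in Section~6.

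\section{\bf Background material}

We work over $\CC$ and follow \cite{KM} for singularities of pairs. Linear equivalence of two $\bQ$-divisors means that their difference is the divisor of a rational function.

\begin{setup}\label{pairs}{\bf Polarized pairs.}
A \emph{polarized pair} $(X,\Delta;A)$ consists of a projective log canonical (lc) pair $(X,\Delta)$ of dimension $n\ge1$, with $\Delta$ a $\bQ$-divisor, and an ample $\bQ$-Cartier $\bQ$-divisor $A$ such that
\begin{equation}\label{orb}
\Delta\ \ge\ \sum_D\Bigl(1-\frac1{e_D}\Bigr)D .
\end{equation}
Here $e_D$ is the denominator of the coefficient of the prime divisor $D$ in $A$. Condition \eqref{orb} is empty if $A$ is integral. In general it gives
\begin{equation}\label{round}
\lceil mA\rceil\le mA+\Delta\quad\text{for all } m\in\ZZ .
\end{equation}
If $K_X+\Delta\sim_\bQ\alpha A$, we call $\alpha$ the \emph{amplitude}.
\end{setup}

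\begin{setup}\label{ring}{\bf Generators and families.}
For a $\bQ$-divisor $D$ on a normal variety $Y$ we regard $H^0(Y,D)$ as the space of rational functions $f$ with $\dv f+D\ge0$, together with $0$. Put
$$
R=R(X,A)=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(X,mA).
$$
This is a finitely generated normal domain of dimension $n+1$, and $\dim R_m\sim A^nm^n/n!$ as $m\to\infty$. Write $V=\Spec R$, and let $\fm=R_{>0}$ be the ideal of the vertex $0\in V$. We fix minimal homogeneous generators $x_1,\dots,x_N$ with $\deg x_i=a_i$. By minimality the $r$ relations have no linear terms. Clearly $r\ge c$.

A class of polarized pairs \emph{forms finitely many families} if $N$, the $a_i$ and the degrees of the minimal relations are bounded on it. The rings $R$, and with them the embedded varieties $X\subset\PPP(a_1,\dots,a_N)$, are then fibres of finitely many flat families over bases of finite type. In particular only finitely many Hilbert series occur.
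\end{setup}

\begin{setup}{\bf Quoted results.}
Besides Kawamata--Viehweg vanishing, the proofs of Theorems~\ref{main} and~\ref{cod} use three theorems.
\end{setup}

\begin{thm}[Ambro, Fujino; {\cite[Theorem~6.3]{Fu}}]\label{AF}
Let $g\colon Y\to W$ and $W\to U$ be projective morphisms, with $Y$ smooth and $U$ affine. Let $\Theta$ be a $\bQ$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. Let $L$ be a Cartier divisor with $L-(K_Y+\Theta)\sim_\bQ g^*H$, where $H$ is ample over $U$. Then $H^i(W,g_*\OO_Y(L))=0$ for $i>0$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{HMX}}]\label{hmx}
Consider the projective lc pairs $(X,\Delta)$ of dimension $n$ with $K_X+\Delta$ big and with coefficients in a fixed DCC set. Their volumes form a DCC set, and there is a fixed $m$ such that $H^0(X,m(K_X+\Delta))$ defines a birational map.
\end{thm}

\begin{thm}[{\cite[Corollary~1.4 and Theorem~1.7]{Bi}}]\label{birkar}
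Consider the projective klt pairs $(X,\Delta)$ of dimension $n$ with $K_X+\Delta\sim_\bQ0$ and with coefficients in a fixed DCC set, and nef and big integral divisors $H$ on them.
\begin{itemize}
\item[(1)] There is a fixed $m$ such that $|mH|$ defines a birational map.
\item[(2)] For every $v>0$ there is a fixed $t>0$ such that $(X,\Delta+tH)$ is lc whenever $H\ge0$ and $H^n\le v$.
\end{itemize}
\end{thm}

\begin{lem}\label{input}
Fix $n,p,q$. There is an integer $m_0>0$ such that $R_{m_0}$ defines a birational map for every member of $\cP(n,p,q)$. Moreover, the numbers $A^n$ form a DCC set.
\end{lem}

\begin{proof}
Let $\delta_D$ be the coefficient of $D$ in $\Delta$. The relation $q(K_X+\Delta)\sim pA$ gives $qe_D\delta_D\in\ZZ$. By \eqref{orb} we have $\delta_D=1-j/(qe_D)$ for an integer $0\le j\le q$. These numbers form a DCC set, so for $p>0$ both claims follow from Theorem~\ref{hmx}.

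Let $p=0$. Then $q\delta_D\in\ZZ$ and $\delta_D<1$, so $e_D\le q$ and $q!A$ is integral. Theorem~\ref{birkar}(1) gives $m_0$, divisible by $q!$. It suffices to prove the DCC among members with $A^n\le v$, for each $v$. Choose $H\in|m_0A|$. By Theorem~\ref{birkar}(2) there is a fixed rational $t>0$ such that $(X,\Delta+tH)$ is lc. The coefficients of $\Delta+tH$ lie in a fixed finite set, and $K_X+\Delta+tH$ has volume $(tm_0)^nA^n$. Now apply Theorem~\ref{hmx}.
\end{proof}

For a stronger statement on volumes in the Calabi--Yau case, see \cite{Jiao}.

\section{\bf Part I: The codimension and the number of equations}

Throughout this section $(X,\Delta;A)$ is a polarized pair of dimension $n$ and amplitude $\alpha\ge0$. We begin by measuring the singularity of the cone.

\begin{lem}\label{cone}
There is a $\bQ$-divisor $\Delta_V$ on $V$ with coefficients in $[0,1]$ and $K_V+\Delta_V\sim_\bQ0$ which has the following property. For each prime divisor $E$ over $V$ there is a number $w(E)\ge0$, equal to $0$ unless $E$ has centre $\{0\}$, such that:
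\begin{itemize}
\item[(1)] the log discrepancy $\ld(E)$ of $E$ for $(V,\Delta_V)$ is at least $-\alpha w(E)$;
\item[(2)] $\ord_Eh\ge m\,w(E)$ for all $h\in R_m$;
\item[(3)] if $y_0,\dots,y_n\in R_d$ vanish simultaneously only at $0$, then
$$\min_i\ord_Ey_i=d\,w(E).$$
\end{itemize}
\end{lem}

\begin{proof}
Choose $\ell>0$ such that $L=\ell A$ is Cartier, and let
$$\rho\colon V\to V'=V/\mu_\ell=\Spec R(X,L)$$
be the quotient map. The total space $\widetilde V=\Spec_X\bigoplus_{m\ge0}\OO_X(mL)$ has a projection $\tau\colon\widetilde V\to X$ and a proper birational morphism to $V'$, which contracts the zero section $X_0$ and is an isomorphism elsewhere. Put $\widetilde\Delta=\tau^*\Delta$, and let $\Delta'$ be its image on $V'$. The pair $(\widetilde V,\widetilde\Delta+X_0)$ is locally the product of $(X,\Delta)$ and $(\mathbb A^1,0)$, so it is lc. Since $K_{\widetilde V}+X_0\sim\tau^*K_X$ and $X_0\sim-\tau^*L$, we have
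\begin{equation}\label{crepant}
K_{\widetilde V}+\widetilde\Delta+\Bigl(1+\frac\alpha\ell\Bigr)X_0\sim_\bQ0 .
\end{equation}
Hence $K_{V'}+\Delta'\sim_\bQ0$, and the left side of \eqref{crepant} is its pullback.

Define $\Delta_V$ by $K_V+\Delta_V=\rho^*(K_{V'}+\Delta')$. Its components are $\CC^*$-invariant, so they are cones over prime divisors $D\subset X$. An element $f\in R_m$ vanishes along the cone over $D$ to order $e_D$ times the coefficient of $D$ in $\dv f+mA$. Thus $\rho$ has ramification index $e_D$ there. If $\delta_D$ is the coefficient of $D$ in $\Delta$, the corresponding coefficient of $\Delta_V$ is $e_D\delta_D-(e_D-1)$. It lies in $[0,1]$ by \eqref{orb}.

The restriction of $\ord_E$ to $\CC(V')$ is $e\cdot\ord_{E'}$ for some prime divisor $E'$ over $\widetilde V$ and some $e\ge 1$. Moreover $\ld(E)$ is $e$ times the log discrepancy of $E'$ for $(V',\Delta')$; see the proof of \cite[Proposition~5.20]{KM}. Put $w(E)=e\cdot\ord_{E'}(X_0)/\ell$. Then (1) follows from \eqref{crepant}, because $(\widetilde V,\widetilde\Delta+X_0)$ is lc. For $h\in R_m$, the function $h^\ell$ on $\widetilde V$ is a section of $\OO(-mX_0)$, which gives (2). In the situation of (3), the functions $y_i^\ell$ generate $\OO(-dX_0)$.
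\end{proof}

The next proposition adapts the Koszul complex proof of Skoda's theorem, due to Lipman and to Ein and Lazarsfeld (see \cite[Section~9.6]{La}).

\begin{prop}\label{skoda}
Let $\fa=(y_0,\dots,y_n)$ be an $\fm$-primary ideal of $\OO_{V,0}$. Suppose that $h\in\OO_{V,0}$ satisfies
\begin{equation}\label{val}
\ord_Eh+\ld(E)\ \ge\ (n+2)\ord_E\fa
\end{equation}
for every prime divisor $E$ over $V$ with centre $\{0\}$. Then $h\in\fa$.
\end{prop}

\begin{proof}
Let $U$ be an affine neighbourhood of $0$ on which $h$ and the $y_i$ are regular and the $y_i$ have no common zero other than $0$. By Lemma~\ref{cone}(1), the inequality \eqref{val} holds for all divisors over $U$.

Let $W\to U$ be the normalized blowup of $\fa$, and write $\fa\OO_W=\OO_W(-F)$. Then $-F$ is ample over $U$. Choose a projective morphism $g\colon Y\to W$ such that the composite $f\colon Y\to U$ is a log resolution of $(U,\Delta_V)$, and write $K_Y+B=f^*(K_U+\Delta_V)$. Let $S$ be the reduced sum of the $f$-exceptional divisors and the strict transforms of the components of $\Delta_V$. Put
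$$
G=S-\lceil B\rceil,\qquad \Theta=B+G,\qquad \cJ=g_*\OO_Y(G).
$$
Then $\Theta$ has coefficients in $[0,1]$. The divisor $G$ is $f$-exceptional, and its coefficient along an exceptional divisor $E$ is $\lfloor\ld(E)\rfloor$. For every $j$,
$$G-jg^*F-(K_Y+\Theta)\sim_\bQ g^*(-jF).$$
So Theorem~\ref{AF} gives
\begin{equation}\label{van}
H^i(W,\cJ(-jF))=0\quad\text{for } i>0,\ j>0 .
\end{equation}

The $y_i$ generate the line bundle $\OO_W(-F)$. Their Koszul complex is therefore exact and locally split, and it stays exact when tensored with $\cJ(-(n+2)F)$. The resulting complex is
$$
0\to\cJ(-F)\to\cdots\to\cJ(-(n+1)F)^{\oplus(n+1)}\to\cJ(-(n+2)F)\to0 ,
$$
and all its terms are acyclic by \eqref{van}. Taking global sections gives
$$
H^0(Y,G-(n+2)g^*F)=\sum_{i=0}^n y_i\,H^0(Y,G-(n+1)g^*F).
$$
The left side contains $h$ by \eqref{val}. The right side lies in $\fa$, since $G$ is exceptional and $U$ is normal.
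\end{proof}

\begin{cor}\label{division}
Put $s=n+1+\lceil\alpha\rceil$.
\begin{itemize}
\item[(1)] If $y_0,\dots,y_n$ are general linear combinations of $x_1,\dots,x_N$, then $\fm^{s+1}\subset(y_0,\dots,y_n)\OO_{V,0}$.
\item[(2)] If $y_0,\dots,y_n\in R_d$ vanish simultaneously only at $0$, then
$$a_N<(n+2)d+\alpha.$$
\end{itemize}
\end{cor}

\begin{proof}
Let $\fa=(y_0,\dots,y_n)\OO_{V,0}$. In (1), the ideal $\fa$ is a reduction of $\fm\OO_{V,0}$. So for $E$ with centre $\{0\}$ we have $\ord_E\fa=\ord_E\fm\ge w(E)$, by Lemma~\ref{cone}(2). For $h\in\fm^{s+1}$ it follows that
$$
\ord_Eh+\ld(E)\ge(n+2+\lceil\alpha\rceil)\ord_E\fm-\alpha w(E)\ge(n+2)\ord_E\fa ,
$$
and Proposition~\ref{skoda} applies.

In (2), let $h\in R_m$ with $m\ge(n+2)d+\alpha$. Lemma~\ref{cone} gives
$$
\ord_Eh+\ld(E)\ge(m-\alpha)w(E)\ge(n+2)\ord_E\fa .
$$
Hence $h\in\fa\cap R=(y_0,\dots,y_n)R$. As $m>d$, this shows that $h\in\fm^2$. So there is no minimal generator in degree $m$.
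\end{proof}

\begin{setup}{\bf Proof of Theorem~\ref{cod}.}
\end{setup}
\begin{proof}
Take $\fa$ as in Corollary~\ref{division}(1) and put $Q=\OO_{V,0}/\fa$. Eliminating $n+1$ variables, we can write
$$
Q=\CC[[z_1,\dots,z_c]]/(f_1,\dots,f_r),\qquad f_j\in\fn^2,\qquad \fn^{s+1}Q=0,
$$
where $\fn=(z_1,\dots,z_c)$. Since $\fm^j\subset R_{\ge j}$, we have $\length(R/\fm^j)\ge\sum_{m<j}\dim R_m$. So $A^n$ is at most the multiplicity $e(\fm)$, and
$$
A^n\le e(\fm)=e(\fa)\le\length Q\le\binom{c+s}{s}.
$$

For the other inequality we may assume that $c>0$. We use an estimate of Golod--Shafarevich type (compare \cite{Fr}). For a quotient $T$ of $\CC[[z_1,\dots,z_c]]$ and $0<t<1$, put
$$H_T(t)=\sum_{j\ge0}\length(T/\fn^{j+1}T)\,t^j.$$
If $f\in\fn^2$, the exact sequences
$$
T/\fn^{j-1}T\xrightarrow{\ f\ }T/\fn^{j+1}T\to T/(f,\fn^{j+1})T\to0
$$
show that $H_{T/fT}(t)\ge(1-t^2)H_T(t)$. Applying this $r$ times, we get
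\begin{align*}
\frac{(1-t^2)^r}{(1-t)^c}\le(1-t)H_Q(t)&\le\sum_{j=0}^s\binom{c+j-1}{j}t^j\\
&\le 3^s\Bigl(1-\frac t3\Bigr)^{-c}.
\end{align*}
Take $t=c/(3r)\le1/3$. Then
$$
\log\frac{1-t/3}{1-t}\ge\frac{2t}3+\frac{4t^2}9,\qquad \log(1-t^2)\ge-t^2-t^4,
$$
and $rt^4=ct^3/3\le4ct^2/9$. Therefore
$$
s\log3\ \ge\ \frac{2ct}3-rt^2\ =\ \frac{c^2}{9r}.
$$
Since $9\log3<10$, the theorem follows.
\end{proof}

\begin{rem}\label{sharpcod}
Take the join of $k$ elliptic normal curves of degree $m\ge4$, and cut it by $2k-2$ general hyperplanes. The result is a smooth, arithmetically Gorenstein curve with
$$\alpha=2k-2,\qquad s=2k,\qquad c=k(m-2),\qquad r=km(m-3)/2.$$
Here $c^2/(sr)=(m-2)^2/(m(m-3))\ge 8/9$. So the inequality $c^2\le10sr$ has the right order in both $s$ and $r$.
\end{rem}

\section{\bf Part II--1: The degrees of the generators}

In this section $(X,\Delta;A)$ is a member of $\cP(n,p,q)$, so that $\alpha=p/q$.

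\begin{setup}\label{mobile}{\bf The mobile part.}
Suppose that $R_d$ defines a birational map. Choose a resolution $\pi\colon Y\to X$ such that $A_Y:=\pi^*A$ has simple normal crossing support and the functions in $R_d$ generate an invertible subsheaf $\OO_Y(M)$ of the sheaf of rational functions. Then
$$
dA_Y=M+Z,\qquad Z\ge0,
$$
and $M$ is base point free and big. Put
$$
\mu=M^n,\qquad\nu=A_Y\cdot M^{n-1}.
$$
Thus $\mu$ is a positive integer and $d\nu\ge\mu$. We also have
\begin{equation}\label{KT}
\frac{\mu}{d^n}\ \le\ A^n\ \le\ \frac{\nu^n}{\mu^{n-1}},
\end{equation}
where the upper bound is the Khovanskii--Teissier inequality \cite[Section~1.6]{La}.

Let $Y=Y_0\supset Y_1\supset\cdots\supset Y_{n-1}=C$ be cut out successively by general members of $|M|$. By Bertini's theorem the $Y_i$ are smooth and irreducible, and we may assume that the curve $C$ is not contained in any of the finitely many fixed divisors that occur below. We write $R_m|_C$ for the image of $R_m$ in $\CC(C)$.
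\end{setup}

\begin{lem}\label{lift}
For $m\ge1$ put $m'=p+q\bigl(m+(n-1)d\bigr)$. Then
$$\dim R_{m'}|_C\ \ge\ q(m\nu-2).$$
\end{lem}

\begin{proof}
Let $L=K_Y+\lceil mA_Y\rceil+(n-1)M$. For $0\le i\le n-2$, adjunction and the generality of $Y_i$ give
$$
(L-M)|_{Y_i}\sim K_{Y_i}+\bigl\lceil mA_Y|_{Y_i}\bigr\rceil+(n-2-i)M|_{Y_i}.
$$
This divisor has no $H^1$, by Kawamata--Viehweg vanishing. Hence $H^0(Y,L)$ maps onto $H^0(C,L|_C)$. Since $L|_C\sim K_C+\lceil mA_Y\rceil|_C$, the dimension $u$ of the latter space is at least $m\nu-1$. If $u=0$ there is nothing to prove. Otherwise its elements have $u$ different orders at a given point of $C$, so their $q$-fold products span a space of dimension at least $q(u-1)+1$.

Write $q(K_X+\Delta)=pA+\dv\varphi$, where $K_X=\pi_*K_Y$. By \eqref{round},
$$
\pi_*L\le K_X+\Delta+\bigl(m+(n-1)d\bigr)A .
$$
So $\varphi f_1\cdots f_q\in R_{m'}$ for all $f_1,\dots,f_q\in H^0(Y,L)$. As $\varphi$ restricts to a nonzero function on $C$, the lemma follows.
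\end{proof}

\begin{lem}\label{free}
If $A^n=\mu/d^n$, then $a_N<(n+2)d+\alpha$.
\end{lem}

\begin{proof}
We have
$$
0=(dA_Y)^n-M^n=\sum_{j=0}^{n-1}Z\cdot(dA_Y)^j\cdot M^{n-1-j}.
$$
Every term is nonnegative, so every term vanishes, and $Z\cdot(A_Y+M)^{n-1}=0$. Let $X'$ be the normalized graph of the map defined by $R_d$. Both $A_Y$ and $M$ are pulled back from $X'$, and their sum is the pullback of an ample divisor. Thus $Z$ is the pullback of an effective $\bQ$-Cartier divisor on $X'$ which has degree zero for an ample class. Hence $Z=0$.

It follows that, for general $y_0,\dots,y_n\in R_d$, the $\bQ$-Cartier divisors $\dv y_i+dA$ have no common point, since their pullbacks $\dv y_i+M$ have none. So the $y_i$ vanish simultaneously on $V$ only at $0$, and Corollary~\ref{division}(2) applies.
\end{proof}

\begin{setup}{\bf Proof of Theorem~\ref{main}.}
\end{setup}
\begin{proof}
We prove (1) by induction on $k$. Take $m_0$ from Lemma~\ref{input}. Since $R_{m_0}\ne0$, we may put $b_1=m_0$.

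Suppose that an integer $b_k$ has been found, and that there is a sequence in $\cP(n,p,q)$ with $N>k$ and $a_{k+1}\to\infty$. We omit the index of the sequence. Put $d=m_0\cdot b_k!$ and use the notation of \ref{mobile} for this fixed $d$. Note that every element of $R$ of degree less than $a_{k+1}$ is a polynomial in $x_1,\dots,x_k$.

\medskip\paragraph{\bf Step~1.} Apply Lemma~\ref{lift} with $m=d$, so that $m'=p+qnd$. As soon as $a_{k+1}>m'$, we get
$$
q(\mu-2)\le\dim R_{m'}\le\binom{k+p+qnd}{k}.
$$
Thus $\mu$ is bounded. After passing to a subsequence, it is constant.

\medskip\paragraph{\bf Step~2.} For $i\le k$ we have $x_i^{d/a_i}\in R_d\subset H^0(Y,M)$, so that
$$\dv x_i+\frac{a_i}{d}M\ge0\quad\text{on }Y.$$
Consequently $R_{m'}\subset H^0(Y,\frac{m'}{d}M)$ for every $m'<a_{k+1}$. Since $M\cdot C=\mu$, restriction to $C$ gives $\dim R_{m'}|_C\le m'\mu/d+1$. Together with Lemma~\ref{lift}, this yields
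$$
q(m\nu-2)\le\bigl(p+q(m+(n-1)d)\bigr)\frac{\mu}{d}+1
$$
whenever $p+q(m+(n-1)d)<a_{k+1}$. We can let $m$ tend to infinity along the sequence. Dividing by $qm$, we find that $\limsup\nu\le\mu/d$. By \eqref{KT},
\begin{equation}\label{limit}
A^n\ge\frac{\mu}{d^n}\qquad\text{and}\qquad A^n\longrightarrow\frac{\mu}{d^n}.
\end{equation}

\medskip\paragraph{\bf Step~3.} The numbers $A^n$ lie in a DCC set by Lemma~\ref{input}. So \eqref{limit} forces $A^n=\mu/d^n$ for all but finitely many terms. For those terms Lemma~\ref{free} gives $a_{k+1}<(n+2)d+\alpha$. This contradicts $a_{k+1}\to\infty$ and proves (1).

\medskip
For (2), fix $c$ and hence $N$. By (1) the weights are at most $b_N$, and by Theorem~\ref{cod} the volume $A^n$ is bounded. Let $\overline V\subset\PPP^N$ be the closure of $V\subset\mathbb A^N$. A polynomial of ordinary degree at most $j$ restricts to an element of $\bigoplus_{m\le jb_N}R_m$. Comparing Hilbert functions gives
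$$\deg\overline V\le b_N^{\,n+1}A^n.$$
Integral subvarieties of $\PPP^N$ of bounded degree form a bounded family \cite[Lemme~2.5]{Gr}, so their ideals are generated in bounded degree. Hence the ideal of $V$ is generated by polynomials of bounded ordinary degree. Their weighted homogeneous components also generate it, and these have bounded weighted degree.
\end{proof}

\section{\bf Part II--2: Gorenstein formats and graded singularities}

We first combine the two theorems.

\begin{cor}\label{few}
For every $\kappa>0$, the members of $\cP(n,p,q)$ with $r\le\kappa N$ form finitely many families.
\end{cor}

\begin{proof}
Theorem~\ref{cod} gives $c^2\le10s\kappa(c+n+1)$. So $c$ is bounded, and Theorem~\ref{main}(2) applies.
\end{proof}

\begin{setup}{\bf Formats.}
Following \cite{BKZ}, a \emph{key variety} is a Gorenstein affine variety $\Sigma\subset\mathbb A^l$, say of codimension $c_0$ and with ideal generated by $r_0$ polynomials. Let $X$ be a normal, well formed subvariety of a weighted projective space. We say that $X$ is \emph{in the format $\Sigma$} if, for some $e\ge0$, it has codimension $c_0+e$ and its ideal is generated by $e$ forms together with the pullbacks of the equations of $\Sigma$ under a graded polynomial map. We fix neither $e$, nor the ambient weights, nor the grading of $\Sigma$.
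\end{setup}

\begin{cor}\label{format}
Fix a key variety $\Sigma$ and integers $n\ge1$, $\alpha\ge0$. Consider the $n$-folds $X$ in the format $\Sigma$ with $\omega_X\cong\OO_X(\alpha)$ that are lc, and klt if $\alpha=0$. They form finitely many families, and after elimination of redundant variables their codimension satisfies
$$c\le10(n+1+\alpha)+r_0-c_0.$$
\end{cor}

\begin{proof}
The coordinate ring is Cohen--Macaulay \cite[Section~2.1]{BKZ}. It is regular in codimension one, as $X$ is normal and well formed. So it is normal, and equals $R(X,A)$ for an integral divisor $A$ with $\OO_X(A)\cong\OO_X(1)$. Thus $(X,0;A)\in\cP(n,\alpha,1)$.

Each eliminated variable removes an equation, so $r\le c+\delta$ with $\delta=r_0-c_0$. Theorem~\ref{cod} gives $c^2\le10s(c+\delta)$, and hence $c\le10s+\delta$. We conclude by Theorem~\ref{main}(2).
\end{proof}

This settles Problem~\ref{problem}. In particular, each of the searches for canonical and Calabi--Yau threefolds in \cite{BKZ} has finitely many solutions. The key variety may also vary: by Theorem~\ref{main}(2), the Calabi--Yau $n$-folds of codimension three given by Pfaffians of matrices of all sizes still form finitely many families.

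Allowing a boundary lets us drop well-formedness, and so extend the finiteness theorem of \cite{W2} to every dimension and codimension.

\begin{cor}\label{sing}
Fix $n\ge1$, $\alpha\ge0$ and $N$. Consider the positively graded normal Gorenstein domains over $\CC$ of dimension $n+1$, embedding dimension $N$ and $a$-invariant $\alpha$, which are regular outside the vertex and whose weights have greatest common divisor $1$. Only finitely many systems of weights and degrees of minimal relations occur among them.
\end{cor}

\begin{proof}
By Demazure's construction such a ring is $R(X,A)$ for an ample $\bQ$-divisor $A$. Put $\Delta=\sum(1-1/e_D)D$. Watanabe's criterion for the Gorenstein property says that $K_X+\Delta\sim\alpha A$; see \cite{W1} for both facts. Locally $X$ is a quotient of a smooth slice of $V\setminus\{0\}$ by a finite cyclic group, with branch divisor $\Delta$. So $(X,\Delta)$ is klt and $(X,\Delta;A)\in\cP(n,\alpha,1)$. Now apply Theorem~\ref{main}(2).
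\end{proof}

\begin{rem}
Theorem~\ref{main} fails for negative amplitude, as the quasismooth surfaces $X_{k+1}\subset\PPP(1,1,1,k)$ with $\alpha=-2$ show. It also fails for lc pairs with $p=0$: take $\PPP(1,1,k)$ with its toric boundary.
\end{rem}

\section{\bf Part II--3: Algebras of automorphic forms}

Vinberg and Shvartsman \cite{VS} showed that noncocompact arithmetic subgroups of $\mathrm O(2,n)$ can have a free algebra of modular forms only for $n\le10$. Finiteness theorems for free algebras are due to Maeda and Ohara \cite{MO} for unitary groups and to Li and Wang \cite{LW} for orthogonal groups. Here we treat algebras with relations. The result is an analogue of Popov's finiteness theorem for rings of invariants of bounded homological dimension \cite{Po}.

\begin{setup}\label{factor}{\bf Automorphy factors.}
Let $\cD\subset\CC^n$ be an irreducible bounded symmetric domain and $\Gamma\subset\Aut(\cD)$ an arithmetic lattice. An \emph{automorphy factor of amplitude $\alpha$} is a holomorphic cocycle $j\colon\Gamma\times\cD\to\CC^*$ such that
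$$j(\gamma,z)^p=\det\gamma'(z)^{-q}$$
for some positive integers $p,q$ with $p/q=\alpha$. A form of weight $m$ is a holomorphic function with $f(\gamma z)=j(\gamma,z)^mf(z)$, holomorphic at the cusps if $n=1$. Let $R(\Gamma,j)$ be the algebra of these forms. The usual algebras of Siegel, orthogonal and unitary modular forms arise in this way with $\alpha\le n+1$, once the weights are divided by their greatest common divisor.

Let $X$ be the Baily--Borel compactification of $\Gamma\backslash\cD$ \cite{BB}. Put $\Delta=\sum(1-1/b_D)D$, where $b_D$ is the ramification index of $\cD\to X$ over $D$, and add the cusps with coefficient $1$ if $n=1$. Then $(X,\Delta)$ is lc and $K_X+\Delta$ is ample, by \cite[Proposition~3.4]{Mu} applied to a neat normal subgroup and \cite[Proposition~5.20]{KM}.

Poincar\'e series give nonzero forms of every large weight, so there is a quotient $\phi$ of two forms which has weight $1$. Let $A$ be the $\bQ$-divisor on $X$ which pulls back to $\dv\phi$ and which, if $n=1$, records the orders of $\phi$ at the cusps. The pluricanonical form $\phi^p(dz_1\wedge\cdots\wedge dz_n)^q$ descends to $X$, and so $q(K_X+\Delta)\sim pA$. Condition \eqref{orb} holds because $e_D$ divides $b_D$. Finally, $f\mapsto f/\phi^m$ identifies $R(\Gamma,j)$ with $R(X,A)$.
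\end{setup}

\begin{thm}\label{aut}
Fix $\kappa\ge1$. Up to isomorphism there are only finitely many pairs $(\cD,\Gamma)$, of all dimensions $n$ together, which admit an automorphy factor $j$ of amplitude at most $\kappa n$ such that $R(\Gamma,j)$ satisfies $r\le\kappa N$ or $N\le\kappa n$.
\end{thm}

\begin{proof}
We have $s\le4\kappa n$. If $r\le\kappa N$, Theorem~\ref{cod} gives $c^2\le40\kappa^2n(2n+c)$. So under either hypothesis $c\le42\kappa^2n$, and
\begin{equation}\label{upper}
(K_X+\Delta)^n=\alpha^nA^n\le(\kappa n)^n\,2^{c+s}\le(\kappa n)^n\,2^{46\kappa^2n}.
\end{equation}

Let $H$ be the identity component of $\Aut(\cD)$ and put $\Gamma_0=\Gamma\cap H$, so that $[\Gamma:\Gamma_0]\le2$. Normalize the Haar measure of $H$ by giving its compact form volume $1$, and let $v$ be the covolume of $\Gamma_0$. If $\check\cD$ is the compact dual, Hirzebruch--Mumford proportionality \cite{Mu} gives
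$$
[\Gamma:\Gamma_0]\,(K_X+\Delta)^n=v\cdot c_1(\check\cD)^n .
$$
Let $\varrho$ be half the sum of the positive roots, and $w$ the longest element of the compact Weyl group. The anticanonical weight of $\check\cD$ is $\varrho+w\varrho$, and $w$ permutes the noncompact positive roots $\beta$. So Weyl's dimension formula gives
$$
c_1(\check\cD)^n=n!\prod_\beta\frac{\langle\varrho+w\varrho,\beta\rangle}{\langle\varrho,\beta\rangle}\ge n! .
$$
Combined with \eqref{upper}, this shows that
\begin{equation}\label{covol}
\log v\le\kappa'n
\end{equation}
for a constant $\kappa'$ depending only on $\kappa$.

Let $t$ be the absolute rank of $H$, let $m_1,\dots,m_t$ be its exponents, and let $F$ be the field of definition of $\Gamma_0$. For $t\ge30$ the estimates of Borel and Prasad \cite{BP}, in the form given in \cite[Section~3.3]{Be}, yield
$$
v\ \ge\ \frac{\Pi^{[F:\bQ]}}{10^{5}(t+1)},\qquad \Pi:=\frac1{(t+1)^3}\prod_{i=1}^t\frac{m_i!}{(2\pi)^{m_i+1}} .
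$$
The extra factor $t+1$ allows for the centre of the simply connected form in the normalization of the measure. The sum $P=\sum m_i$ is the number of positive roots, so $P\ge n$ and $P\ge t^2/2$. From $\log m!\ge m\log m-m$ and the convexity of $x\log x$ we get
$$
\log\Pi\ \ge\ P\Bigl(\log\frac t2-1-\log2\pi\Bigr)-t\log2\pi-3\log(t+1).
$$
Hence $(\log v)/n\to\infty$ as $t\to\infty$, uniformly in $\Gamma$. By \eqref{covol} the rank is bounded. So there are finitely many possibilities for $\cD$, and $v$ is bounded.

For each $\cD$ there are finitely many conjugacy classes of arithmetic lattices $\Gamma_0\subset H$ of bounded covolume. This is due to Wang \cite{Wang} for $n\ge2$ and to Borel \cite{Bo} for $n=1$. Finally, $\Gamma$ lies between $\Gamma_0$ and its normalizer in $\Aut(\cD)$, which contains $\Gamma_0$ with finite index.
\end{proof}

\end{document}
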